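\documentclass[12pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{pro}[Thm]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\ok}{\rule{4pt}{6pt}}
\newcommand{\transp}{{^\top\!}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cro}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
\Large Drift operator and market viability through the jump measure:\\ a short proof and a correction
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}
{\itshape
Song gave conditions on the drift operator under which a viable market stays viable when its filtration is enlarged. We solve his equations by a single stochastic integral with respect to the jump measure, without the martingale representation property. His theorem is false as printed, as two Poisson examples show. We find the two missing conditions and prove that they are necessary and sufficient. The theorem is thus proved in every case where its conclusion is true.
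}

\section{Introduction}

An agent who has more information than the market observes the same prices $S$ in a larger filtration $\GG\supset\FF$. The question is whether the market is still viable for this agent, that is, whether $S$ still has a local martingale deflator. For initial and progressive enlargements, answers can be found in \cite{AFK,ACDJ}. Song \cite{S12} makes no assumption on how $\GG$ is built. He supposes instead that each $\FF$ local martingale $X$ acquires in $\GG$ a drift
$$
\Gamma(X)=\transp\varphi\centerdot[N,X]^{\FF-p},
$$
where $N$ is an $\FF$ local martingale and $\varphi$ is $\GG$ predictable. Viability then amounts to solving a structure condition in $\GG$. Its continuous part is easy. The main result of \cite{S12}, Theorem 4.4 there, concerns the two jump parts.

The proof in \cite{S12} uses the martingale representation property and the conditional multiplicity of \cite{BEKSY}. It inverts a matrix at each jump time and then assembles the local solutions. The closest later work that we know is Song's sequel \cite{S15b}. It weakens the integrability condition, and it relies on a representation process rebuilt for the purpose in \cite{S15a}.

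Our argument is the following. If $\nu$ is the $\FF$ compensator of the jump measure and $z$ is the jump size of $N$, then the $\GG$ compensator is $(1+\transp\varphi z)\nu$. Dividing by this density undoes the enlargement. So, if $D$ solves the structure condition in $\FF$, the jump parts in $\GG$ are solved by the local martingale $Y$ with
$$
\Delta Y=\frac{\Delta D+\transp\varphi\Delta N}{1+\transp\varphi\Delta N}.
$$
The proof consists of two short lemmas and one proposition.

We do not prove \cite[Theorem 4.4]{S12} word for word, because that statement is false. Its hypotheses allow the density to vanish on a set charged by $\nu$, and then there can be an arbitrage. They also fail to give the square integrability which the theorem asserts. We call the missing conditions (P) and (Q). Theorem \ref{main} shows that, under Song's hypotheses, his conclusion holds if and only if (P) and (Q) hold. For viability itself, (P) is the only addition needed.

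Several ingredients are borrowed. The ratio above appears at the end of the proof in \cite{S12}, as the jump of the solution found there, and in the hypotheses of \cite{S15b}. Lemma \ref{density} is a random measure form of \cite[Lemma 4.1]{S12}, which we prove afresh. It is modelled on Girsanov's theorem for random measures \cite[III.3.17]{JS}. Deflators defined through their jumps are used for progressive enlargements in \cite{ACDJ}. The arbitrage in our first example is of a known kind, see \cite[Theorem 1.12 and Section 1.5]{AFK}. What we add is the direct construction of $Y$ in Song's general setting, and the exact range of validity of his theorem.

Section \ref{vocabulary} lists the tools. Section \ref{SC} sets up the structure conditions, and Section \ref{statement} states the results. Section \ref{proof} proves existence. Section \ref{sharp} proves the converse and gives the two counterexamples.

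The martingale representation property is used only for the converse. The introduction of \cite{S12} suggests that it might be dispensable for existence, and this turns out to be so.

\section{Vocabulary from stochastic calculus}\label{vocabulary}

The filtrations $\FF\subset\GG$ on $(\Omega,\mathcal{A},\PP)$ satisfy the usual conditions. Vectors are columns. A dot $\centerdot$ denotes an integral against a process, and a star $*$ an integral against a random measure. The facts below hold in either filtration.

\textbf{The brackets}

We write $A^{\FF-p}$ and $A^{\GG-p}$ for the compensators of $A$, and
$$
\cro{X,X'}=[X,X']^{\FF-p},\qquad \cro{Y,Y'}^{\GG}=[Y,Y']^{\GG-p}.
$$
The continuous and purely discontinuous parts of an $\FF$ local martingale $X$ are $X^c$ and $X^d$. For an $\FF$ predictable set $\Lambda$ we put $X^\Lambda=\ind_\Lambda\centerdot X^d$.

\emph{Yoeurp's lemma} \cite[I.4.49]{JS}. If $Y$ is a local martingale and $A$ is predictable with finite variation, then $[Y,A]$ is a local martingale. Its compensator is therefore zero.

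\emph{Kunita--Watanabe projection} \cite[Th\'eor\`eme (4.35)]{J}. Let $Y$ (real) and $X$ (vector valued) be locally square integrable martingales. There is a predictable $K$ such that $\transp K\centerdot X$ is a locally square integrable martingale with the same predictable bracket against $X$ as $Y$.

\textbf{The jump measures}

Let $\mu$ be the jump measure of a vector valued local martingale or semimartingale, and $\nu$ its compensator. Write $\Delta_t$ for the jump at $t$ and $e$ for a point of the space of non zero jumps. ``$\nu$-a.e.'' refers to the measure $\PP(d\omega)\nu(\omega;dt,de)$. We use three facts from \cite[Section II.1]{JS}.
\begin{enumerate}
\item[(a)] For a predictable function $g$, the process $|g|*\mu$ is locally integrable if and only if $|g|*\nu$ is finite. Then $g*\nu$ is the compensator of $g*\mu$.
\item[(b)] For a predictable time $R$, $\nu(\{R\}\times B)=\PP[\Delta_R\in B\,|\,\mathcal{F}_{R-}]$ on $\{R<\infty\}$. The set $J$ of times at which $\nu(\{t\}\times de)\neq0$ is a countable union of graphs of predictable times. Jumps outside $J$ occur at totally inaccessible times. For a local martingale, $\int e\,\nu(\{t\}\times de)=0$ for all $t$.
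\item[(c)] Let $g$ be predictable, with $\int g(t,e)\nu(\{t\}\times de)=0$ for all $t$ and $\sqrt{g^2*\mu}$ locally integrable. Then there is a purely discontinuous local martingale, null at $0$, whose jumps are $g(t,\Delta_t)\ind_{\{\Delta_t\neq0\}}$.
\end{enumerate}

\section{Structure condition}\label{SC}

\subsection{Basic setting}

The three assumptions below are those of \cite{S12}. The price $S$ is a vector valued $\FF$ special semimartingale with strictly positive components and martingale part $M$. The horizon $T$ is a $\GG$ stopping time.

\begin{assumption}\label{A1}
$S=S_0+M+\cro{D,M}$ for a real $\FF$ local martingale $D$ with $D_0=0$ and $\Delta D<1$.
\end{assumption}

\begin{assumption}\label{A2}
There are an $n$-dimensional $\FF$ local martingale $N$ and an $n$-dimensional $\GG$ predictable process $\varphi=\varphi\ind_{[0,T]}$ with the following property. For every $\FF$ local martingale $X$, the bracket $\cro{N,X}$ and the Stieltjes integral $\Gamma(X)=\transp\varphi\centerdot\cro{N,X}$ exist, and $\widetilde X=X-\Gamma(X)$ is a $\GG$ local martingale on $[0,T]$.
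\end{assumption}

\begin{assumption}\label{A3}
\begin{enumerate}
\item $M$, $D$, $N$ and a further vector valued $\FF$ local martingale $W$ are locally square integrable.
\item Every $\FF$ local martingale null at $0$ is a stochastic integral with respect to $W$.
\end{enumerate}
\end{assumption}

From now on $\mu$ is the jump measure of $(D,N,M,W)$, with generic point $e=(\delta,z,m,w)$. Its $\FF$ compensator is $\nu$, and $J$ is the $\FF$ predictable set in (b). We introduce two $\GG$ predictable functions,
$$
\rho=1+\transp\varphi z,\qquad V=\delta+\transp\varphi z .
$$

\subsection{Structure condition in the expanded market}

In $\GG$, the drift of $S$ on $[0,T]$ is $\cro{D,M}+\Gamma(M)$. The structure condition asks for a $\GG$ local martingale $Y$ with $Y_0=0$, $\Delta Y<1$ and
\begin{equation}\label{sc}
\cro{Y,\widetilde M}^\GG=\cro{D,M}+\Gamma(M)\quad\mbox{on }[0,T].
\end{equation}
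By integration by parts, the stochastic exponential $\mathcal{E}(-Y)$ is then a deflator for $S$ on $[0,T]$.

\subsection{Structure condition decomposed}

By (b), $M^J$ and $M^{J^c}$ are the compensated sums of the accessible and of the totally inaccessible jumps of $M$, and likewise for $W$. They are written $M^{da}$ and $M^{di}$ in \cite{S12}. For each of the two sets $\Lambda=J$ and $\Lambda=J^c$, Song poses two problems.

The first is to find a purely discontinuous $\GG$ local martingale $Y$ with $\Delta Y<1$ and
\begin{equation}\label{scL}
\cro{Y,\widetilde{M^\Lambda}}^\GG=\cro{D,M^\Lambda}+\Gamma(M^\Lambda)\quad\mbox{on }[0,T].
\end{equation}
The jump times of $Y$ must be $\FF$ accessible if $\Lambda=J$, and $\FF$ totally inaccessible if $\Lambda=J^c$. These are conditions (3) and (4) of \cite{S12}.

The second is to find a $\GG$ predictable $K$ such that $\transp K\centerdot\widetilde{W^\Lambda}$, stopped at $T$, is a locally square integrable $\GG$ martingale, and
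\begin{equation}\label{scK}
\transp K\centerdot\cro{\widetilde{W^\Lambda},\transp\,\widetilde{W^\Lambda}}^\GG=\cro{D,\transp W^\Lambda}+\Gamma(\transp W^\Lambda)\quad\mbox{on }[0,T].
\end{equation}
These are equations (7) and (6) of \cite{S12}, where they are written in coordinates (see Remark \ref{coord}).

\section{The main theorem}\label{statement}

Song's theorem has two more hypotheses. The first is the following.

\begin{assumption}\label{A4}
\begin{enumerate}
\item For every $\FF$ predictable time $R$ and every $\mathcal{F}_R$ measurable $\xi\geq0$, the events $\{\EE[\xi|\mathcal{G}_{R-}]=0\}$ and $\{\EE[\xi|\mathcal{F}_{R-}]=0\}$ coincide on $\{R\leq T\}$.
\item $1+\transp\varphi\Delta N\geq\mathsf{u}$ on $[0,T]$, for a $\GG$ predictable process $\mathsf{u}>0$.
\end{enumerate}
\end{assumption}

The second is that
\begin{equation}\label{int}
\tfrac1{\mathsf{u}}\centerdot[D^d,D^d]\quad\mbox{and}\quad\tfrac1{\mathsf{u}}\transp\varphi(\centerdot[N^d,\transp N^d])\varphi\quad\mbox{are $\GG$ locally integrable.}
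\end{equation}
Theorem 4.4 of \cite{S12} asserts that (\ref{scL}) and (\ref{scK}) then have solutions for both choices of $\Lambda$. The conditions it lacks are these.
\begin{enumerate}
\item[(P)] $\rho>0$, $\nu$-a.e.\ on $[0,T]$.
\item[(Q$_\Lambda$)] The following process is $\GG$ locally integrable:
$$
\sum_{s\leq t\wedge T,\ s\in\Lambda}\Big(\frac{\Delta_sD+\transp\varphi_s\Delta_sN}{1+\transp\varphi_s\Delta_sN}\Big)^2,\quad t\geq0 .
$$
\end{enumerate}
We write (Q) for (Q$_J$) and (Q$_{J^c}$) together. Condition (P) says that the new information never rules out a jump of $N$ which is possible in $\FF$. On $J$ it follows from Assumption \ref{A4} (Lemma \ref{lower}), so it restricts only the totally inaccessible jumps.

\begin{Thm}\label{main}
Suppose Assumptions \ref{A1}, \ref{A2}, \ref{A3}, \ref{A4} and condition (\ref{int}).
\begin{enumerate}
\item Equation (\ref{scL}) has a solution for $\Lambda=J$. Under {\rm(P)} it also has one for $\Lambda=J^c$.
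\item Equation (\ref{scK}) has a solution for $\Lambda=J$ if and only if {\rm(Q$_J$)} holds. It has one for $\Lambda=J^c$ if and only if {\rm(P)} and {\rm(Q$_{J^c}$)} hold.
\end{enumerate}
In particular, all four equations have solutions if and only if {\rm(P)} and {\rm(Q)} hold. Item 2 of Assumption \ref{A3} is needed only for the ``only if'' statements.
\end{Thm}

The estimates in \cite{S12} actually bear on the predictable brackets. With these in the hypothesis, (Q) is automatic.

\begin{Cor}\label{pred}
Suppose Assumptions \ref{A1}, \ref{A2}, \ref{A4}, item 1 of Assumption \ref{A3}, and {\rm(P)}. If $\frac1{\mathsf{u}}\centerdot\cro{D^d,D^d}$ and $\frac1{\mathsf{u}}\transp\varphi(\centerdot\cro{N^d,\transp N^d})\varphi$ are finite, then (\ref{scL}) and (\ref{scK}) have solutions for both choices of $\Lambda$.
\end{Cor}

Viability requires neither $\mathsf{u}$ nor $W$.

\begin{Cor}\label{viable}
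Suppose Assumptions \ref{A1} and \ref{A2}, with $M,D,N$ locally square integrable. If {\rm(P)} holds and $\transp\varphi(\centerdot\cro{N,\transp N})\varphi$ is finite, then the structure condition (\ref{sc}) holds. In particular, \cite[Corollary 4.5]{S12} is true once {\rm(P)} is added.
\end{Cor}

\begin{rem}\label{coord}\rm
This remark only matches our notation with Song's. Put $a=\cro{W^\Lambda,\transp W^\Lambda}$. Let $\overline d$, $\zeta$ and $\kappa_{b,j,\cdot}$ be the integrands which represent $D$, $N$ and $[W_b^\Lambda,W_j^\Lambda]-a_{b,j}$ with respect to $W$. Put $f=\transp\zeta\varphi$ and $c_{j,i}=\sum_bf_b\kappa_{b,j,i}$. Song's equations read
$$
\transp K(I+c-\Delta a\,f\,\transp f)\centerdot a=\transp(\overline d+f)\centerdot a,
$$
with $\Delta a=0$ when $\Lambda=J^c$. The right side is that of (\ref{scK}). For the left side, we have $\transp\varphi z=\transp fw$ and $w_bw_j=\Delta a_{b,j}+\sum_i\kappa_{b,j,i}w_i$, $\nu$-a.e.\ on $\Lambda$. Hence
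$$
\rho\,w\transp w=(I+c)w\transp w+\Delta a\,f\,\transp w,
$$
and the last term integrates to zero at each time, by (b). By Lemma \ref{density} below, $[W^\Lambda,\transp W^\Lambda]^{\GG-p}=(I+c)\centerdot a$. By Yoeurp's lemma, the $\GG$ bracket in (\ref{scK}) is obtained from this by subtracting $[\Gamma(W^\Lambda),\transp\,\Gamma(W^\Lambda)]=(\Delta a\,f\,\transp f)\centerdot a$.
\end{rem}

\section{The proof of the main theorem}\label{proof}

Throughout this section we use Assumptions \ref{A1}, \ref{A2} and item 1 of Assumption \ref{A3}.

\subsection{The jump measure in the expanded filtration}

\begin{Lemma}\label{density}
On $[0,T]$, $\rho\geq0$ holds $\nu$-a.e., and $\rho\nu$ is the $\GG$ compensator of $\mu$.
\end{Lemma}

\textbf{Proof.} Let $B$ be a Borel subset of $\{|e|>1/k\}$. By Yoeurp's lemma,
$$
\cro{N,\ind_B*\mu-\ind_B*\nu}=[N,\ind_B*\mu]^{\FF-p}=(z\ind_B)*\nu .
$$
Assumption \ref{A2} therefore says that
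\begin{equation}\label{lm}
\ind_B*\mu-\ind_B*\nu-\transp\varphi\centerdot((z\ind_B)*\nu)
\end{equation}
is a $\GG$ local martingale on $[0,T]$. Take an $\FF$ stopping time $R$ such that $((1+|z|)\ind_{\{|e|>1/k\}})*\nu_R$ is integrable, and set
$$
\Xi=([0,T\wedge R]\cap\{|\varphi|\leq k\})\times\{|e|>1/k\}.
$$
Let $C$ be $\GG$ predictable with $C\times B\subset\Xi$. The integral of $\ind_C$ against (\ref{lm}) is a local martingale of integrable variation, so it has mean zero. This means that
\begin{equation}\label{key}
\EE[g*\mu_\infty]=\EE[(g\rho)*\nu_\infty]
\end{equation}
for $g=\ind_{C\times B}$. Both sides define finite signed measures on $\Xi$, so (\ref{key}) holds for the indicator of every $\GG$ predictable subset of $\Xi$. Countably many sets $\Xi$ cover the times in $[0,T]$ and all jump sizes. Taking subsets of $\{\rho<0\}$ shows that $\rho\geq0$, $\nu$-a.e. Then (\ref{key}) extends to all $\GG$ predictable $g\geq0$ which vanish after $T$. \ok

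\subsection{Construction of the solution}

\begin{pro}\label{construction}
Let $\Lambda$ be an $\FF$ predictable set. Suppose that $\rho>0$, $\nu$-a.e.\ on $\Lambda\cap[0,T]$, and that $((\transp\varphi z)^2\ind_\Lambda)*\nu$ is finite. Then there is a purely discontinuous $\GG$ local martingale $Y$, null at $0$, with
\begin{equation}\label{jumps}
\Delta Y=\ind_{\Lambda\cap[0,T]}\,\frac{\Delta D+\transp\varphi\Delta N}{1+\transp\varphi\Delta N}<1 .
\end{equation}
For every component $X$ of $M$ or $W$,
\begin{equation}\label{bracket}
\cro{Y,\widetilde{X^\Lambda}}^\GG=\cro{D,X^\Lambda}+\Gamma(X^\Lambda)\quad\mbox{on }[0,T].
\end{equation}
\end{pro}

\textbf{Proof.} In this proof all integrals against $\mu$ and $\nu$ are restricted to $\Lambda\cap[0,T]$. Put $U=\ind_{\{\rho>0\}}V/\rho$, so that $U\rho=V$, $\nu$-a.e. Since $D$ is locally square integrable, $\delta^2*\nu$ is finite, and hence so is $V^2*\nu$.

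Where $\rho\geq\frac12$ we have $U^2\rho\leq2V^2$. Where $\rho<\frac12$ we have $|\transp\varphi z|>\frac12$, so that $|U|\rho=|V|\leq V^2+(\transp\varphi z)^2$. By Lemma \ref{density} and (a), the right side of
$$
\sqrt{U^2*\mu}\ \leq\ 1+(U^2\ind_{\{\rho\geq1/2\}})*\mu+(|U|\ind_{\{\rho<1/2\}})*\mu
$$
is $\GG$ locally integrable. Moreover, by (b),
$$
\int U\rho\,\nu(\{t\}\times de)=\int(\delta+\transp\varphi_tz)\,\nu(\{t\}\times de)=0 .
$$
Thus (c), applied in $\GG$, provides $Y$. By Lemma \ref{density}, $\rho>0$ holds $\mu$-a.e. So the jumps of $Y$ are as in (\ref{jumps}), and on $\Lambda\cap[0,T]$
$$
1-\Delta Y=\frac{1-\Delta D}{1+\transp\varphi\Delta N}>0 .
$$

Let $x$ be the coordinate of $e$ which corresponds to $X$. As $Y$ is purely discontinuous,
$$
[Y,\widetilde{X^\Lambda}]=(Ux)*\mu-[Y,\Gamma(X^\Lambda)].
$$
The last term has compensator zero, by Yoeurp's lemma. The process $|Ux\rho|*\nu=|Vx|*\nu$ is finite, by the Cauchy--Schwarz inequality. Hence the $\GG$ compensator of $(Ux)*\mu$ exists, and it is
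$$
(Ux\rho)*\nu=(\delta x)*\nu+(\transp\varphi z\,x)*\nu=\cro{D,X^\Lambda}+\Gamma(X^\Lambda)
$$
on $[0,T]$. \ok

\subsection{Consequences of Assumption \ref{A4}}

Assumption \ref{A4} bounds $\rho$ from below at the jumps which occur. The next lemma extends the bound to the jumps which are possible in $\FF$.

\begin{Lemma}\label{lower}
Under Assumption \ref{A4}, $\rho\geq\mathsf{u}$ holds $\nu$-a.e.\ on $J\cap[0,T]$. If {\rm(P)} holds as well, it holds $\nu$-a.e.\ on $[0,T]$.
\end{Lemma}

\textbf{Proof.} Let $R$ be an $\FF$ predictable time and $B\subset\mathbb{R}^n$ a closed ball with rational centre and radius. Consider the event
$$
C_B=\{R\leq T,\ R<\infty,\ \sup_{z\in B}(1+\transp\varphi_Rz)<\mathsf{u}_R\}\in\mathcal{G}_{R-}.
$$
By item 2 of the assumption, $\xi=\ind_{\{R<\infty,\,\Delta_RN\in B\}}$ vanishes on $C_B$. Hence $\EE[\xi|\mathcal{G}_{R-}]$ vanishes on $C_B$, and by item 1 so does $\EE[\xi|\mathcal{F}_{R-}]$. By (b), $\nu(\{R\}\times\{z\in B\})=0$ on $C_B$. Now fix $\omega$ with $R\leq T$ and $R<\infty$. The open set $\{z:1+\transp\varphi_Rz<\mathsf{u}_R\}$ is the union of the countably many balls $B$ for which $\omega\in C_B$, so it is not charged by $\nu(\{R\}\times de)$. Countably many times $R$ exhaust $J$, which proves the first assertion.

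On $[0,T]$ the set $\{\rho<\mathsf{u}\}$ is $\mu$-null, hence $\rho\nu$-null by Lemma \ref{density}. Under (P) it is therefore $\nu$-null. \ok

\subsection{Proof of the existence statements}

\textbf{Proof of Theorem \ref{main}, existence.} Take $\Lambda=J$, or assume (P) and take $\Lambda=J^c$. By Lemma \ref{lower}, $\rho\geq\mathsf{u}>0$ holds $\nu$-a.e.\ on $\Lambda\cap[0,T]$. The second process in (\ref{int}) is $((\transp\varphi z)^2/\mathsf{u})*\mu$. Its $\GG$ compensator is finite, and therefore
\begin{equation}\label{dom}
((\transp\varphi z)^2\ind_\Lambda)*\nu\ \leq\ ((\transp\varphi z)^2\rho/\mathsf{u})*\nu\ <\ \infty .
\end{equation}
So Proposition \ref{construction} applies. Its martingale $Y$ jumps only at jump times of $(D,N)$ which lie in $\Lambda$. By (b) and (\ref{bracket}), it solves (\ref{scL}).

Condition (Q$_\Lambda$) says that $[Y,Y]$ is locally integrable, that is, $Y$ is locally square integrable. The same is true of $\widetilde{W^\Lambda}$ stopped at $T$: indeed $[W,\transp W]$ is locally integrable, and the quadratic variation of $\Gamma(W^\Lambda)$ is finite and predictable. Let $K$ be the integrand in the Kunita--Watanabe projection of $Y$ on this martingale. By (\ref{bracket}), $K$ solves (\ref{scK}). \ok

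\textbf{Proof of Corollary \ref{pred}.} The hypothesis is that $((\delta^2+(\transp\varphi z)^2)/\mathsf{u})*\nu$ is finite. Since $\rho\geq\mathsf{u}$ by Lemma \ref{lower}, $(V^2/\rho)*\nu$ is finite on $[0,T]$. This is the $\GG$ compensator of the sum in (Q), so (Q) holds.

Next, $\mathsf{u}\leq1$ holds $\nu$-a.e.\ on $[0,T]$. For $t\in J$, integrate $\mathsf{u}_t\leq\rho$ against $\nu(\{t\}\times de)$ and use (b). Outside $J$, $\nu$ charges no single time, while $\mathsf{u}_t\leq1+\transp\varphi_t\Delta_tN=1$ for all but countably many $t$. Hence $(\transp\varphi z)^2*\nu$ is finite. This replaces (\ref{dom}), the only place where (\ref{int}) was used. \ok

\textbf{Proof of Corollary \ref{viable}.} Take $W=0$ and note that
$$
\transp\varphi(\centerdot\cro{N,\transp N})\varphi=\transp\varphi(\centerdot[N^c,\transp N^c])\varphi+(\transp\varphi z)^2*\nu .
$$
Let $Y$ be given by Proposition \ref{construction} with $\Lambda=\Omega\times\mathbb{R}_+$. Let $Y'$ be the continuous $\GG$ local martingale $\widetilde{D^c}+\transp\varphi\centerdot\widetilde{N^c}$, stopped at $T$. On $[0,T]$,
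$$
[Y',\widetilde M]=\cro{D,M^c}+\Gamma(M^c),\qquad[Y,\widetilde{M^c}]=0 .
$$
Together with (\ref{bracket}), this shows that $Y+Y'$ solves (\ref{sc}). Finally, \cite[Corollary 4.5]{S12} assumes the hypotheses of Theorem \ref{main} and that $\transp\varphi(\centerdot[N^c,\transp N^c])\varphi$ is finite. Under (P), $(\transp\varphi z)^2*\nu$ is then finite by (\ref{dom}). \ok

\section{Necessity of the two conditions}\label{sharp}

\subsection{The converse}

\textbf{Proof of Theorem \ref{main}, ``only if''.} Let $K$ solve (\ref{scK}), and let $Z$ be $\transp K\centerdot\widetilde{W^\Lambda}$ stopped at $T$. Integrals against $\mu$ and $\nu$ are again restricted to $\Lambda\cap[0,T]$. At the jump times in this set, $\Delta_tZ=h(t,\Delta_t)$, where
$$
h(t,e)=\transp K_t\,(w-\Delta_t\Gamma(W^\Lambda)).
$$
The process $h^2*\mu\leq[Z,Z]$ is $\GG$ locally integrable.

Let $B$ be a Borel set at positive distance from $0$. Let $X$ be the $\FF$ compensated number of jumps with time in $\Lambda$ and size in $B$. By the representation property, $X=\transp H\centerdot W$. Since $X=X^\Lambda$, also $X=\transp H\centerdot W^\Lambda$. Integrating $H\ind_{\{|H|\leq k\}}$ against (\ref{scK}) and letting $k\to\infty$, we get
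$$
\cro{Z,\widetilde X}^\GG=\cro{D,X}+\Gamma(X)\quad\mbox{on }[0,T].
$$
By Yoeurp's lemma and Lemma \ref{density}, this reads $(h\rho\ind_B)*\nu=(V\ind_B)*\nu$. Letting $B$ run through a countable generating $\pi$-system, we obtain
$$
h\rho=V,\quad\nu\mbox{-a.e.\ on }\Lambda\cap[0,T].
$$
Where $\rho=0$ we have $V=\delta-1<0$, which is impossible. So $\rho>0$ holds $\nu$-a.e.\ on $\Lambda\cap[0,T]$. For $\Lambda=J^c$, this and Lemma \ref{lower} give (P). Moreover $h=V/\rho$ holds $\nu$-a.e., hence $\mu$-a.e. The sum in (Q$_\Lambda$) therefore equals $h^2*\mu$, which is locally integrable. \ok

\begin{rem}\rm
As in \cite{S12}, one and the same $K$ solves both problems, because $Z$ equals the martingale $Y$ of Proposition \ref{construction}. Indeed, $Y-Z$ is orthogonal to $Z$ by (\ref{scK}) and (\ref{bracket}). Also $[Y-Z,Y]=0$, since $\Delta Z=\Delta Y$ whenever $Y$ jumps. Hence $\cro{Y-Z,Y-Z}^\GG=0$.
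\end{rem}

\subsection{Two counterexamples}

Let $\FF$ be the augmented filtration of a standard Poisson process $\Pi$. Take
$$
T=1,\qquad D=0,\qquad N_t=W_t=\Pi_t-t,\qquad S_t=\mathcal{E}(N)_t=2^{\Pi_t}e^{-t}.
$$
Assumptions \ref{A1} and \ref{A3} hold, and $J$ is empty. Given a Borel function $\lambda:[0,1]\to[0,1]$, define for $t\leq1$ the martingale
$$
q_t=\tfrac16\,\mathcal{E}((\lambda-1)\centerdot N)_t=\tfrac16\exp\Big(\int_0^t(1-\lambda_s)ds\Big)\prod_{s\leq t,\ \Delta_s\Pi=1}\lambda_s\ \in[0,\tfrac12].
$$
Let $\theta$ be uniform on $[0,1]$ and independent of $\Pi$, and let $A=\{\theta<q_1\}$. Then $\PP[A|\mathcal{F}_t]=q_t$ and $\PP[A]=\frac16$. Let $\GG$ be the initial enlargement of $\FF$ by $A$. Girsanov's theorem \cite[III.3.11]{JS}, applied under $\PP[\,\cdot\,|A]$ and under $\PP[\,\cdot\,|A^c]$, gives Assumption \ref{A2} with
$$
\varphi=(\lambda-1)\Big(\ind_A-\ind_{A^c}\frac{q_-}{1-q_-}\Big)\quad\mbox{on }[0,1].
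$$
We have $|\varphi|\leq1$. The $\GG$ intensity of $\Pi$ is $1+\varphi$, which equals $\lambda$ on $A$ and lies in $[1,2]$ on $A^c$.

Put $\mathsf{u}=\lambda$ on $A\cap\{\lambda>0\}$, and $\mathsf{u}=1$ elsewhere. On $A$ we have $q_1>0$, so $\Pi$ does not jump where $\lambda=0$. Hence $1+\varphi\Delta N\geq\mathsf{u}$. Item 1 of Assumption \ref{A4} holds because $\mathcal{F}_R=\mathcal{F}_{R-}$ at predictable times of a Poisson filtration. Condition (\ref{int}) holds because $(\varphi^2/\mathsf{u})\centerdot\Pi$ has $\GG$ compensator $\int_0^t\varphi_s^2(1+\varphi_s)\mathsf{u}_s^{-1}ds\leq2t$. Thus all the hypotheses of \cite[Theorem 4.4]{S12} are met, for every $\lambda$.

\textbf{Failure of (P).} Take $\lambda=0$. On $A$ there is no jump in $[0,1]$, and the agent knows this at time $0$. On that event $S_t=e^{-t}$, so a short sale is an arbitrage. In terms of the equations, on $A$ we have $\widetilde N=0$ and $\widetilde M=0$, whereas $\Gamma(N)_t=-t$ and $\Gamma(M)_t=e^{-t}-1$. So (\ref{sc}) has no solution, and neither have (\ref{scL}) and (\ref{scK}) for $\Lambda=J^c$.

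The step of \cite{S12} which fails here is the last display in the proof of Lemma 5.16. It divides by a density which is known to be positive at the jump time, but not almost everywhere for the $\FF$ compensator. In this example (Q) holds, since its sum is at most $\Pi$. The example therefore also contradicts the sufficiency statements in the arXiv version of \cite{S15b}, which likewise omit (P).

\textbf{Failure of (Q).} Take $\lambda_t=t$. Now (P) holds, and the market is viable in $\GG$ by Corollary \ref{viable}. For $\Lambda=J^c$, equation (\ref{scK}) reads $K(1+\varphi)=\varphi$, $dt$-a.e. On $A$ this forces
$$
\int_0^tK_s^2(1+\varphi_s)\,ds=\int_0^t\frac{(1-s)^2}{s}\,ds=\infty\quad\mbox{for all }t\in(0,1].
$$
So (\ref{scK}) has no locally square integrable solution. The step of \cite{S12} which fails here is in Section 5.7. There, $\FF$ predictable brackets are replaced by optional ones under an expectation, although the integrands are only $\GG$ predictable.

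\end{document}
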